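\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wk}[1]{\|#1\|_{4,\infty}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}
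\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp Conditions and Fluctuations for the Phase Transition\\ in Non-Linear Wigner Spiked Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guionnet, Ko, Krzakala, Mergny and Zdeborov\'a showed that a sufficiently regular function, applied entry-wise to a spiked Wigner matrix, produces a matrix close to a linear spiked model. We give a necessary and sufficient condition for this equivalence, for an arbitrary Borel function and an arbitrary noise law. In general the information index is a positive real number and the equivalent spike has rank two. Under moment assumptions we then find the fluctuations of the largest eigenvalue for every integer index, below, at and above the threshold. For large indices the Tracy--Widom law can be replaced by a Gaussian law even when there is no outlier, and we locate this change exactly.
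\end{abstract}

\tableofcontents

\section{Introduction and Notations}

\subsection{Introduction}
Adding a rank-one matrix of strength $\theta$ to a normalized Wigner matrix creates an outlier when $\theta>1$ \cite{Peche,PRS,KY13}. This is the additive form of the transition found by Baik, Ben Arous and P\'ech\'e (BBP) \cite{BBP}. The transition also governs the fluctuations of the largest eigenvalue. They are Tracy--Widom for $\theta<1$ and Gaussian for $\theta>1$. In a window of width $N^{-1/3}$ around $\theta=1$ they follow a one-parameter family of laws, obtained for real Gaussian matrices by Bloemendal and Vir\'ag \cite{BV}.

This paper concerns the non-linear model
\begin{equation}\label{eq:model}
Y_{ij}=\frac1{\sqrt N}\Big[f\big(Z_{ij}+s\,x_ix_j\big)-\E f(Z)\Big],\qquad s=\frac{\gamma(N)}{\sqrt N},
\end{equation}
where $Z$ is the noise, $x$ the signal and $\gamma(N)$ the signal-to-noise ratio (SNR). For bounded SNR it arises when data are transformed before principal component analysis \cite{PWBM}. Guionnet, Ko, Krzakala, Mergny and Zdeborov\'a \cite{GKKMZ} attach to $f$ and the noise an integer $k$, the information index. Their main theorem says that at the scale $s\asymp N^{-1/(2k)}$ the matrix $Y$ is close in operator norm to a Wigner matrix plus a spike in the direction $(x_i^k)_i$. It assumes that $f$ is locally Lipschitz with suitable smooth approximations, and that $x$ and $Z$ have stretched exponential tails.

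Several works go further. Feldman \cite{Feldman} independently treated polynomially bounded functions that may be discontinuous, under conditions on their orthogonal polynomial expansions. Moniri and Hassani \cite{MH} allowed larger SNR for functions with polynomially bounded derivatives of all orders. Lee and Lee \cite{LL} obtained the fluctuations for $k=1$ and $f\in C^3$, at a fixed distance from the threshold. They also outline the case $k=2$ and suggest that the argument extends to larger $k$. Chan and Lee \cite{CL} studied linear spectral statistics at bounded SNR. They placed their hypotheses on the moments of $f(Z+t)$ instead of the derivatives of $f$, as we shall do, and observed that $\E f(Z)^4<\infty$ alone does not control these moments.

We answer two questions that these works leave open. For exactly which functions and noise laws does the equivalence hold? What are the fluctuations for a general index, including at the threshold?

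\subsection{Motivating Examples}\label{sec:examples}
First take $f(z)=\max(z,0)$, with $Z$ uniform on $\{-1,0,1\}$ and $x_i$ uniform on $\{-1,1\}$. For $|t|<1$ we have $\E f(Z+t)-\E f(Z)=t/2+|t|/6$. At a fixed SNR $\gamma>0$ the mean of $Y$ given $x$ is therefore $\frac{\gamma}{2N}xx^\top+\frac{\gamma}{6N}\one\one^\top$. We will see that there are \emph{two} outliers for $\gamma>2\sqrt2$. With the same noise, $f(z)=\min(|z|,1/2)^\kappa$ changes the mean by $|t|^\kappa/3$ for small $t$, so every real $\kappa>0$ plays the role of an index.

Next take $Z$ and $x_i$ standard Gaussian and $f=\He_k/\sqrt{k!}$, a normalized Hermite polynomial with $k\ge2$. Then $\Var f(Z+t)=1+kt^2+O(t^4)$. The spike thus changes the variances of the entries, and moves the edge of the spectrum by about $ks^2(N^{-1}\sum x_i^2)^2$. This shift is random, with fluctuations of order $N^{-1/2-1/k}$. They exceed the Tracy--Widom scale $N^{-2/3}$ when $k>6$.

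\subsection{Summary of the Main Results}
The first result replaces all regularity assumptions by one condition on the increment $f(Z+t)-f(Z)$.

\begin{theo}[Equivalence (Informal)]
Let $f$ and the noise law be arbitrary, and let $\kappa>0$. The matrix $Y$ is equivalent to a linear spiked model for all $s=O(N^{-1/(2\kappa)})$ if and only if, as $t\to0$, the increment clipped at height $|t|^{-\kappa}$ tends to zero in weak $L^4$ and has mean $c_\pm|t|^\kappa+o(|t|^\kappa)$. The signal needs only a moment of order $4\kappa$, and this exponent cannot be lowered.
\end{theo}

The second result gives the fluctuations. It involves a second integer $r$, the order at which the signal makes the row variances of $Y$ random.

\begin{theo}[Fluctuations (Informal)]
Assume that all moments are finite, that the first three moments of $f(Z+t)$ are smooth in $t$, and that the index is $k$. Below the threshold and in the critical window, the largest eigenvalue has the Tracy--Widom or Bloemendal--Vir\'ag law if $k<3r$. It has the convolution of this law with a Gaussian if $k=3r$, and a Gaussian law on the scale $N^{-1/2-r/(2k)}$ if $k>3r$. Everywhere above the window it is Gaussian.
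\end{theo}

In the Hermite example $r=2$. Below the threshold the limit is Tracy--Widom for $k\le5$, a convolution for $k=6$, and Gaussian for $k\ge7$. A similar change of law is known for Wigner matrices with a random potential \cite{LS} and for sparse graphs \cite{HLY}.

Critical spikes have been studied for non-Gaussian matrices whose variance profile has constant row sums \cite{LZ}; see also \cite{BWZ} for eigenvectors at a critical spike. The row sums in \eqref{eq:model} are not constant, so we prove the universality statement that we need (Theorem~\ref{thm:det}).

\paragraph{Organization of the paper -}
Section~\ref{sec:main} states the results and Section~\ref{sec:variants} gives two variants. Section~\ref{sec:outline} outlines the proofs. The equivalence is proved in Section~\ref{sec:equiv}, and the fluctuations in Sections~\ref{sec:gauss}--\ref{sec:signal}.

\subsection{Notations}
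Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$, and $\|\cdot\|$ is the operator or Euclidean norm. We write $\one$ for the all-ones vector, $\Rightarrow$ for convergence in law, and $\mathcal N$ for a standard Gaussian variable. The weak $L^4$ quasi-norm is $\wk\xi=\sup_{y>0}y\,\P(|\xi|>y)^{1/4}$.

An event holds \textbf{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-p})$ for every $p$. We write $X\prec a$ or $X=O_\prec(a)$ if, for every $\eps>0$, $|X|\le N^\eps a$ w.o.p. We use the same notation for deterministic $X$. The positive constants $c,C$ may change from line to line.

\section{Main Results}\label{sec:main}

\subsection{Model and Assumptions}
In \eqref{eq:model}, $f:\R\to\R$ is a Borel function. The $Z_{ij}=Z_{ji}$, $i\le j$, are i.i.d.\ copies of $Z\sim\mu_Z$. The sequence $x_1,x_2,\dots$ is i.i.d.\ with law $\pi_X$ and moments $m_l$, and is independent of the noise. If $f(Z)$ is not integrable we omit the centering. Let $Y^0$ be the matrix with $s=0$.

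Fix $\kappa>0$ and $c_\pm\in\R$. Put $\psi(t)=c_+t^\kappa$ for $t\ge0$ and $\psi(t)=c_-|t|^\kappa$ for $t<0$. Define the increment and its clipped version by
\[
I_t=f(Z+t)-f(Z),\qquad \bar I_t=\max\big(-|t|^{-\kappa},\min(I_t,|t|^{-\kappa})\big),\qquad \bar I_0=0 .
\]
When it exists, we write $F(t)=\E I_t$. The first two hypotheses concern the equivalence.
\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*),leftmargin=1.4cm]
\item\label{H1} $\E|x_1|^{4\kappa}<\infty$.
\item\label{H2} As $t\to0$, $\wk{\bar I_t}\to0$ and $\E\bar I_t=\psi(t)+o(|t|^\kappa)$.
\end{enumerate}
If \ref{H2} holds with $\psi\ne0$, we call $\kappa$ the \textbf{information index}. The third hypothesis, for an integer $k\ge1$, concerns the fluctuations.
\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*),leftmargin=1.4cm,start=3]
\item\label{H3} The law $\pi_X\ne\delta_0$ has all moments. On a neighborhood of $t=0$, each moment of $|f(Z+t)|$ is bounded, and $t\mapsto\E f(Z+t)^j$ is $C^{3k}$ for $j=1,2,3$. The first non-zero derivative $\vartheta_l=F^{(l)}(0)$ is $\vartheta_k$. The function $V(t)=\Var f(Z+t)$ is normalized by $V(0)=1$.
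\end{enumerate}
The function $f$ need not be continuous in \ref{H3}. For Gaussian noise, the conditions on $f$ hold after normalization for every polynomially bounded Borel function that is not a.e.\ constant.

\subsection{Reminder on the BBP Phase Transition for the Linear Model}
For $\sigma>0$, let $\mathsf l(\theta)=2\sigma$ if $\theta\le\sigma$ and $\mathsf l(\theta)=\theta+\sigma^2/\theta$ otherwise. This function is $C^1$.

\begin{theo}[Linear model]\label{thm:lin}\leavevmode
\begin{enumerate}[(a)]
\item \cite{PRS,KY13} Let $\sqrt N\,W$ be symmetric with bounded, centered, i.i.d.\ entries of variance $\sigma^2$. Let $P$ be deterministic and symmetric, with bounded rank and norm, and $\lambda_j(P)\to\theta_j$. Then $\lambda_j(W+P)\to\mathsf l(\theta_j)$ in probability for each fixed $j$.
\item \cite[Theorems 1.5 and 1.7]{BV} Let $W$ be a GOE matrix with $\E W_{ij}^2=(1+\delta_{ij})/N$, and $u$ a unit vector. If $N^{1/3}(1-\theta_N)\to w\in(-\infty,+\infty]$, then $N^{2/3}(\lambda_1(W+\theta_Nuu^\top)-2)\Rightarrow\TW_w$. The distribution function $\mathsf F_w(y)$ of $\TW_w$ is continuous in $(w,y)$, and $\TW_\infty$ has the GOE Tracy--Widom law.
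\end{enumerate}
\end{theo}

\subsection{Phase Transition for the Non-Linear Model}
Define $P_{ij}=N^{-1/2}\psi(sx_ix_j)$. This matrix has rank at most two, because its range is contained in the span of $(|x_i|^\kappa)_i$ and $(\operatorname{sign}(x_i)|x_i|^\kappa)_i$. When $\psi(t)=\vartheta_kt^k/k!$ it is the rank-one spike of \cite{GKKMZ}.

\begin{theo}[Equivalence for the non-linear model]\label{thm:equiv}
Let $f$ be any Borel function and $\mu_Z$ any probability measure. The following are equivalent.
\begin{enumerate}[(a)]
\item Hypothesis \ref{H2} holds.
\item For every $\pi_X$ satisfying \ref{H1} and every real sequence $s=O(N^{-1/(2\kappa)})$,
\[
\|Y-Y^0-P\|\to0\quad\text{in probability.}
\]
\item The conclusion of (b) holds for the signal $x=\one$ and every such sequence.
\end{enumerate}
\end{theo}

\begin{cor}[The BBP Transition]\label{cor:bbp}
Assume \ref{H1}, \ref{H2}, $y^4\P(|f(Z)|>y)\to0$ as $y\to\infty$, and $\sigma^2=\Var f(Z)>0$. Let $s=\gamma_0N^{-1/(2\kappa)}$. Let $\theta_1\ge\theta_2\ge\theta_3=0$ be the positive eigenvalues, padded with zeros, of the kernel $\psi(\gamma_0xy)$ on $L^2(\pi_X)$. Then $\lambda_j(Y)\to\mathsf l(\theta_j)$ in probability for $j=1,2,3$. If $\theta_1>\theta_2$, the top unit eigenvectors $v$ of $Y$ and $u$ of $P$ satisfy $\langle v,u\rangle^2\to(1-\sigma^2/\theta_1^2)_+$ in probability.
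\end{cor}

The tail condition on $f(Z)$ is the one under which $Y^0$ itself has no outliers; see \cite{LY}. Hypothesis \ref{H2} is usually easy to check.

\begin{prop}\label{prop:check}\leavevmode
\begin{enumerate}[(a)]
\item If $\wk{I_t}\to0$, then \ref{H2} is equivalent to $F(t)=\psi(t)+o(|t|^\kappa)$. This applies whenever $Z$ has all moments and $f$ is polynomially bounded and $\mu_Z$-a.e.\ continuous.
\item Let $Z$ be standard Gaussian, $f$ not a.e.\ constant, and $y^4\P(|f(Z)|>y)\to0$. Then \ref{H2} holds with $\psi(t)=\vartheta_kt^k/k!$, where $\vartheta_k=\E f(Z)\He_k(Z)$ is the first non-zero Hermite coefficient with $k\ge1$.
\end{enumerate}
\end{prop}

\begin{rem}[The exponent $4\kappa$]
Take Gaussian noise, $f=\He_k+\He_d$ with $d>k$, and $\P(x_1>y)=y^{-q}$ for $y\ge1$, where $q<4k$. Let $s=N^{-1/(2k)}$. With probability tending to one, $s\max_ix_i^2\ge N^c$ for some $c>0$ independent of $d$. If $d>1/(2c)$, the corresponding diagonal entry of $Y-Y^0-P$ diverges. So no smaller exponent works in \ref{H1}.
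\end{rem}

\begin{rem}[Comparison with \cite{GKKMZ}]
The informal Theorem~1.1 of \cite{GKKMZ} asks only for $\E f(Z)^4<\infty$ and a smooth, rapidly decaying noise density. Proposition~\ref{prop:check}(b) gives the equivalence in this generality for Gaussian noise. It fails for some other densities. Take the density $z^2e^{-z^2/2}/\sqrt{2\pi}$, $f(z)=z+|z|^{-2/3}$ for $z\ne0$, $x=\one$ and $s=N^{-1/2}$. Then $\E f(Z)^4<\infty$ and the first information coefficient of \cite{GKKMZ} equals $1$. But about $N^{0.1}$ entries satisfy $|Z_{ij}+s|\le N^{-0.9}$, so $\|Y\|\to\infty$.

For atomic noise, the approximation hypothesis of \cite[Theorem 2.2]{GKKMZ} must also be strengthened. In the first example of Section~\ref{sec:examples} it is met by any smooth compactly supported function that equals $f$ and has slope one at the three atoms. Yet Corollary~\ref{cor:bbp} gives two outliers.
\end{rem}

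\subsection{Fluctuations of the Largest Eigenvalue}
Assume \ref{H3}. Let $s=\gamma_NN^{-1/(2k)}$ with $\gamma_N\to\gamma_0>0$, and suppose that
\[
\theta=\gamma_0^k\vartheta_km_{2k}/k!>0 .
\]
If $\theta<0$, the results apply to $-f$ and describe the smallest eigenvalue.

The edge and the threshold have corrections that can exceed the fluctuations, so we define them at finite $N$. Fix $L_N=N^{o(1)}$ such that $|x_1|\le L_N$ w.o.p., and let $\nu$ be $\pi_X$ conditioned on $[-L_N,L_N]$. For $\Im z>0$ the Dyson equation
\begin{equation}\label{eq:pop}
-\frac1{g(z,x)}=z+\int V(sxy)\,g(z,y)\,\nu(\dd y)
\end{equation}
has a unique bounded solution with positive imaginary part. Its $\nu$-average is the Stieltjes transform of a probability measure \cite{AEK}. Let $\tau_N$ be the right end of the support of this measure. For real $z\ge\tau_N$, let $\Theta_N(z)$ be the top eigenvalue on $L^2(\nu)$ of the kernel
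\[
\sqrt N\,|g(z,x)|^{1/2}F(sxy)\,|g(z,y)|^{1/2}.
\]
Set $\Theta_N=\Theta_N(\tau_N)$ and $w_N=N^{1/3}(1-\Theta_N)$. If $\Theta_N>1$, let $z_N>\tau_N$ be the solution of $\Theta_N(z)=1$. These quantities are deterministic. We will see that $\tau_N\to2$, $\Theta_N\to\theta$ and $z_N\to\theta+1/\theta$.

Finally, put $v_l=V^{(l)}(0)/l!$. Let $r$ be the least $l\in\{1,\dots,k\}$ with $v_lm_l\Var(x_1^l)\ne0$, and $r=k$ if there is none. Define
\[
\varsigma^2=4v_r^2m_r^2\Var(x_1^r),\qquad q_3=\E\big(f(Z)-\E f(Z)\big)^3 .
\]

\begin{theo}[Fluctuations for the non-linear model]\label{thm:fluct}
Under these assumptions, the following hold.
\begin{enumerate}[(a)]
\item If $w_N\to w\in(-\infty,+\infty]$, then, with $\TW_w$ and $\mathcal N$ independent,
\begin{align*}
N^{2/3}(\lambda_1(Y)-\tau_N)&\Rightarrow\TW_w&&\text{if }k<3r,\\
N^{2/3}(\lambda_1(Y)-\tau_N)&\Rightarrow\TW_w+\gamma_0^r\varsigma\,\mathcal N&&\text{if }k=3r,\\
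N^{\frac12+\frac r{2k}}(\lambda_1(Y)-\tau_N)&\Rightarrow\gamma_0^r\varsigma\,\mathcal N&&\text{if }k>3r.
\end{align*}
\item If $w_N\to-\infty$, then
\[
\frac1{\Sigma_N}\Big[\sqrt N(\lambda_1(Y)-z_N)-q_3\,\frac{\theta^2-1}{\theta^4}\,\frac{m_k^2}{m_{2k}}\Big]\Rightarrow\mathcal N,
\]
where $\Sigma_N^2=2(1-\Theta_N^{-2})+(\theta-\theta^{-1})^2(m_{4k}/m_{2k}^2-1)+\varsigma^2s^{2r}$.
\end{enumerate}
\end{theo}

A fixed $\theta<1$ falls under (a) with $w=\infty$, and a fixed $\theta>1$ under (b). Every sequence $\gamma_N$ as above has a subsequence covered by one of the two cases. If $v_1m_1\ne0$ and the signal is not constant, then $r=1$ and the change of law occurs at $k=3$. For a Gaussian signal with $v_2\ne0$ it occurs at $k=6$.

Theorem~\ref{thm:fluct} is less general than Theorem~\ref{thm:equiv}, since it needs all moments and an integer index. Neither theorem treats $\gamma(N)\asymp\sqrt N$.

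\section{Variants and Generalizations}\label{sec:variants}

\subsection{Higher Rank and Larger Signal-to-Noise Ratio}
If the unclipped increment is small, the noise separates from the signal for any array of small shifts. This covers spikes of any rank and any SNR for which the shifts tend to zero.

\begin{prop}\label{prop:any}
Let $(t_{ij})$ be deterministic and symmetric, with $\max_{ij}\wk{I_{t_{ij}}}\le\eps$. Let $\mathcal E$ have entries $N^{-1/2}[f(Z_{ij}+t_{ij})-f(Z_{ij})-F(t_{ij})]$. Then $\P(\|\mathcal E\|>K\eps)\le C(K^{-4}+N^{-1/5})$ for all $K\ge1$, with $C$ universal.
\end{prop}

\subsection{Variance-Profile Wigner Matrices}
We deduce Theorem~\ref{thm:fluct} from a statement that also covers deterministic signals. Let $\delta=N^{-c}$ for some $c>0$.
\begin{enumerate}[label=\textbf{(D\arabic*)},ref=(D\arabic*),leftmargin=1.4cm]
\item\label{D1} $H$ is real symmetric, with independent centered entries on and above the diagonal. Each moment of $\sqrt NH_{ij}$ is bounded uniformly in $i,j,N$. Moreover $N\E H_{ij}^2=1+O(\delta)$ and $N^{3/2}\E H_{ij}^3=q_3+O(\delta)$.
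\item\label{D2} $A$ is deterministic and symmetric. Its range lies in a subspace $\mathcal U\ni\one$ of bounded dimension, whose unit vectors satisfy $\|v\|_\infty\prec N^{-1/2}$. For some unit vector $u$ and some $\theta_N\to\theta\in(0,\infty)$, we have $\|A-\theta_Nuu^\top\|=O(\delta)$.
\end{enumerate}
Let $g_i(z)$ solve $-1/g_i=z+\sum_j\E H_{ij}^2\,g_j$, and let $\tau$ be the corresponding right edge. Put $M=\diag(g_i)$ and $\Theta(z)=\lambda_1(|M(z)|^{1/2}A|M(z)|^{1/2})$ for $z\ge\tau$. Write $\Theta=\Theta(\tau)$, and let $z_0$ solve $\Theta(z_0)=1$ when $\Theta>1$.

\begin{theo}\label{thm:det}
Assume \ref{D1} and \ref{D2}.
\begin{enumerate}[(a)]
\item If $N^{1/3}(1-\Theta)\to w\in(-\infty,+\infty]$, then $N^{2/3}(\lambda_1(H+A)-\tau)\Rightarrow\TW_w$.
\item If $N^{1/3}(1-\Theta)\to-\infty$, then
\[
\frac{\sqrt N\,(\lambda_1(H+A)-z_0)-q_3(\theta^2-1)\theta^{-4}\langle u,\one\rangle^2/N}{\sqrt{2(1-\Theta^{-2})}}\Rightarrow\mathcal N .
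\]
\end{enumerate}
\end{theo}

For Wigner matrices, part (b) agrees with the outlier law of Knowles and Yin \cite{KY14}. Multiplying $H+A$ by a constant multiplies $\tau$ and $z_0$ by that constant and leaves $\Theta$ unchanged. We may therefore rescale by a factor $1+O(N^{-c})$ in the proofs.

\section{Outline of the Proof}\label{sec:outline}
For the equivalence we do not expand $f$. We split $Y-Y^0$ into its mean given $x$ and a centered part. The first is controlled by the expansion of $\E\bar I_t$, and the second by the weak $L^4$ norm.

For the fluctuations we first condition on $x$. Then $Y=H+A$, and the variances of $H$ differ from $1/N$ by too much to be neglected at the edge. A Gaussian matrix with essentially these variances is a GOE matrix plus a small independent matrix. Conditioning on the small part leaves a GOE matrix with a diagonal deformation, which we analyze by a Schur complement in Section~\ref{sec:gauss}.

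Section~\ref{sec:comp} passes to general entries by Green function comparison \cite{EYY} and a cumulant expansion \cite{KKP}. Two observations make this work in all regimes at once. A lower bound on the imaginary part of the unspiked resolvent controls the spiked resolvent even at criticality. Also, the third moments of the entries act as a rank-one change of the mean.

Section~\ref{sec:signal} removes the conditioning, by linearizing the Dyson equation in the empirical law of the signal.

\section{Analysis for Arbitrary Functions}\label{sec:equiv}
We start with a norm bound, proved by a standard truncation.

\begin{lem}\label{lem:norm}
Let $X$ be symmetric, with independent entries on and above the diagonal and $\wk{X_{ij}}\le\eps$. Then $\P(\|X-\E X\|>K\eps\sqrt N)\le C(K^{-4}+N^{-1/5})$ for $K\ge1$.
\end{lem}

\begin{proof}
We may take $\eps=1$ and $K$ large. Write $X=X'+X''$, where $X'$ keeps the entries of modulus at most $N^{2/5}$. By \cite[Corollary 3.12 and Remark 3.13]{BvH}, a symmetric matrix with independent centered entries bounded by $\sigma_*$, whose variances sum to at most $\sigma^2$ in each row, has norm above $C\sigma+y$ with probability at most $Ne^{-cy^2/\sigma_*^2}$. Since $\E X_{ij}^2\le2$, we get $\|X'-\E X'\|\le C\sqrt N$ w.o.p.

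Next, $|\E X''_{ij}|\le CN^{-6/5}$, so $\|\E X''\|\le C$. The probability that some row of $X''$ has two non-zero entries is at most $N^3N^{-16/5}$. If no row does, then $\|X''\|\le\max|X_{ij}|$. This maximum exceeds $K\sqrt N/2$ with probability at most $16K^{-4}$.
\end{proof}

Proposition~\ref{prop:any} is this lemma applied to $X_{ij}=f(Z_{ij}+t_{ij})-f(Z_{ij})$.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
\emph{(a) implies (b).} Put $t_{ij}=sx_ix_j$. By \ref{H1}, almost surely $\sum_{i\le N}|x_i|^{4\kappa}=O(N)$ and $\max_{i\le N}|x_i|=o(N^{1/(4\kappa)})$. Condition on such a sequence. Then $t_*=\max|t_{ij}|\to0$, and hence
\[
\eps_N=\sup_{0<|t|\le t_*}\Big(\wk{\bar I_t}+|t|^{-\kappa}|\E\bar I_t-\psi(t)|\Big)\to0 .
\]
Let $X_{ij}$ be the clipped increment at $(Z_{ij},t_{ij})$. For $|t|\le t_*$ we have $\P(I_t\ne\bar I_t)\le\eps_N^4|t|^{4\kappa}$. Thus $Y-Y^0=X/\sqrt N$ outside an event of probability at most
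\[
\eps_N^4|s|^{4\kappa}\Big(\sum_i|x_i|^{4\kappa}\Big)^2=O(\eps_N^4).
\]
Lemma~\ref{lem:norm} gives $\|X-\E X\|/\sqrt N\to0$ in probability. Finally, the Frobenius norm of $\E X/\sqrt N-P$ is at most $\eps_NN^{-1/2}|s|^\kappa\sum_i|x_i|^{2\kappa}=O(\eps_N)$.

\emph{(b) implies (c)} is immediate.

\emph{(c) implies (a).} For $x=\one$ and $s=t$, the entries of $\mathcal E=Y-Y^0-P$ are i.i.d.\ copies of $(I_t-\psi(t))/\sqrt N$. The sequence $s$ in (c) is arbitrary. Hence $\|\mathcal E\|\to0$ in probability along any pairs $(N,t)$ with $N\to\infty$ and $N\le|t|^{-2\kappa}$.

Suppose that $\wk{\bar I_{t_n}}>c$ for some $t_n\to0$. There are then levels $y_n\in(c,|t_n|^{-\kappa})$ with $\P(|I_{t_n}|>y_n)\ge(c/y_n)^4$. If $y_n\to\infty$ along a subsequence, take $N=\lfloor y_n^2\rfloor$. With probability bounded below, some entry of $\mathcal E$ has modulus at least $1/2$. If instead $y_n$ is bounded, take $N=\lfloor|t_n|^{-2\kappa}\rfloor$. With probability tending to one, a positive fraction of the first row exceeds $c/(2\sqrt N)$ in modulus. Both cases contradict $\|\mathcal E\|\to0$. So $\wk{\bar I_t}\to0$.

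Now take $N=\lfloor|t|^{-2\kappa}\rfloor$ and let $t\to0$. As in the first part, with probability tending to one no entry is clipped and the centered part is negligible. Hence $\sqrt N\,|\E\bar I_t-\psi(t)|\to0$, which completes \ref{H2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bbp}]
The weak $L^4$ norm of $f(Z)1_{|f(Z)|>K}$ tends to zero as $K\to\infty$. By Lemma~\ref{lem:norm}, $Y^0$ is therefore arbitrarily close in probability to a Wigner matrix with bounded entries and variance close to $\sigma^2$. The eigenvalues of $P$ converge almost surely, by the law of large numbers for the Gram matrix of the two vectors spanning its range. Theorems~\ref{thm:equiv} and~\ref{thm:lin}(a) now give the limits of the eigenvalues.

For small $\eps$ of either sign, the same argument gives $\lambda_1(Y+\eps uu^\top)\to\mathsf l(\theta_1+\eps)$. We also have $\lambda_1(Y+\eps uu^\top)\ge\lambda_1(Y)+\eps\langle v,u\rangle^2$. Letting $\eps\to0$ from both sides yields $\langle v,u\rangle^2\to\mathsf l'(\theta_1)$.
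\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:check}]
(a) We have $\wk{\bar I_t}\le\wk{I_t}$ and $\E|I_t-\bar I_t|\le C\wk{I_t}^4|t|^{3\kappa}$. In the stated special case, $\E I_t^4\to0$ by dominated convergence.

(b) The density of $Z+t$ relative to $Z$ is $e^{tz-t^2/2}$, which is at most $e$ for $|z|\le1/|t|$. Hence, for fixed $K$,
\[
\sup_{K\le y\le|t|^{-k}}y^4\P(|I_t|>y)\le C\sup_{y\ge K/2}y^4\P(|f(Z)|>y)+|t|^{-4k}\,\P(|Z+t|>1/|t|).
\]
Translations of a measurable function are locally continuous in measure, so $I_t\to0$ in probability. This handles $y\le K$, and we get $\wk{\bar I_t}\to0$. Since $f(Z)\in L^{7/2}$, H\"older's inequality bounds $\E|I_t|^3$ for $|t|\le1$. Thus $\E|I_t-\bar I_t|\le C|t|^{2k}$. Finally, $F(t)=\sum_{l\ge1}\vartheta_lt^l/l!$.
\end{proof}

\section{Analysis for Gaussian Matrices}\label{sec:gauss}

\subsection{The Dyson Equation Near a Flat Profile}
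All our Dyson equations have the form
\begin{equation}\label{eq:dyson}
-1/g=z-d+\langle g\rangle+Tg .
\end{equation}
Here $\langle g\rangle=\int g\,\dd\nu$ for a probability measure $\nu$, and $d$ is a real function. The operator $T$ has a bounded symmetric kernel $T(x,y)\ge-1$. For a matrix $H+\diag(d)$, the measure $\nu$ is uniform on the indices and $T(i,j)=N\E H_{ij}^2-1$. The solution with positive imaginary part exists and is unique \cite{AEK}. Put $\omega(z)=z+\langle g(z)\rangle$.

\begin{lem}\label{lem:dyson}
Suppose that $\|d\|_\infty$ and $\|T\|_{\infty\to\infty}$ are at most a small $\delta$.
\begin{enumerate}[(a)]
\item For $|\omega|>1/2$, the equation $-1/b=\omega-d+Tb$ has a unique solution with $\|b\|_\infty\le3$. It is analytic in $\omega$, Lipschitz in $(d,T)$, and equal to $-1/\omega+O(\delta)$.
\item Let $\zeta(\omega)=\omega-\langle b(\omega)\rangle$. If $\omega$ and $\zeta(\omega)$ both have positive imaginary part, then $g(\zeta(\omega))=b(\omega)$.
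\item The function $\zeta$ has a single critical point $\omega_*=1+O(\delta)$ in $\Re\omega\ge3/4$, and it is real. The right edge is $\tau=\zeta(\omega_*)$. On bounded subsets of this half-plane,
\begin{equation}\label{eq:quad}
\zeta(\omega)-\tau=(\omega-\omega_*)^2\big(1/\omega+O(\delta)\big).
\end{equation}
\item Fix $C$. For small $c$, on $\mathcal D=\{\tau-c\le\Re z\le C,\ 0<\Im z\le c\}$ we have
\[
g(z)=b(\omega(z)),\qquad \Im g\asymp\Im\sqrt{z-\tau},\qquad|\omega'(z)|\asymp|z-\tau|^{-1/2}.
\]
Moreover $\omega(z)-\omega_*=\sqrt{z-\tau}\,\big(1+O(\delta+|z-\tau|^{1/2})\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $b\mapsto-1/(\omega-d+Tb)$ is a contraction on the ball of radius $3$, which gives (a). Taking imaginary parts gives $\Im b=|b|^2(\Im\omega+T\Im b)$, so $\Im b=|b|^2\Im\omega\,(1+O(\delta))$. Thus $b(\omega)$ has positive imaginary part and solves \eqref{eq:dyson} at $z=\zeta(\omega)$. Uniqueness gives (b).

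We have $\zeta=\omega+1/\omega+O(\delta)$. Cauchy's estimates and Rouch\'e's theorem give the critical point, which is real by symmetry. Since $\omega+1/\omega-2=(\omega-1)^2/\omega$, the maximum principle gives \eqref{eq:quad}.

Therefore $\zeta-\zeta(\omega_*)=h^2$, where $h=\sqrt\omega-1/\sqrt\omega+O(\delta)$ is analytic and real on the real axis. It has an inverse on a fixed neighborhood of $[0,\sqrt C]$, with derivative of order one. By (b), $\omega(z)=h^{-1}(\sqrt{z-\zeta(\omega_*)})$ on $\mathcal D$. This proves (d). It also shows that $g$ is real to the right of $\zeta(\omega_*)$ and not immediately to its left, so $\zeta(\omega_*)$ is the edge.
\end{proof}

By (a), changing $T$ by $O(1/N)$ changes $\zeta$, $\omega_*$ and $\tau$ by $O(1/N)$.

Under \ref{D1} and \ref{D2}, define $\Lambda(\omega)=\lambda_1(|b(\omega)|^{1/2}A|b(\omega)|^{1/2})$ for real $\omega\in[3/4,C]$, where $b$ is viewed as a diagonal matrix. Then $\Theta(\zeta(\omega))=\Lambda(\omega)$ for $\omega\ge\omega_*$. This eigenvalue is simple, and first-order perturbation gives
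\[
\Lambda(\omega)=\theta_N/\omega+O(\delta),\qquad\Lambda'(\omega)=-\Lambda(\omega)\big(1/\omega+O(\delta)\big).
\]
Hence $\Theta\to\theta$. If $\theta\ge1$, the equation $\Lambda(\omega_0)=1$ has a unique solution $\omega_0=\theta_N+O(\delta)$, and
\begin{equation}\label{eq:omega0}
\omega_0-\omega_*=(1+o(1))(\Theta-1),\qquad\zeta'(\omega_0)=(1+o(1))(1-\Theta^{-2}).
\end{equation}
When $\Theta>1$ we have $z_0=\zeta(\omega_0)$. The same statements hold for the kernels of Section~\ref{sec:main}.

\subsection{Known Results on Matrices Without a Spike}
We use the following special case of \cite[Theorems 2.6 and 2.7]{AEKS} and \cite[Theorem 2.1 and Corollary 2.3]{EKS}. The first reference covers a neighborhood of the edge, and the second covers points at a fixed distance from the spectrum.

\begin{theo}\label{thm:input}
Let $X=H+\diag(d)$ with $d$ deterministic and $\|d\|_\infty\le N^{-c}$. Assume that $H$ is real symmetric, with independent centered entries and uniformly bounded moments of $\sqrt NH_{ij}$. Assume that $N\E H_{ij}^2=1+O(N^{-c})$ for $i\ne j$ and $N\E H_{ii}^2\in[1/2,3]$. Put $G=(X-z)^{-1}$ and $M=\diag(g)$, and let $v,v'$ be deterministic unit vectors.
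\begin{enumerate}[(a)]
\item For $z\in\mathcal D$ with $\eta=\Im z\ge N^{-9/10}$,
\[
v^\top(G-M)v'\prec\sqrt{\frac{\Im\langle g\rangle}{N\eta}}+\frac1{N\eta}.
\]
\item W.o.p.\ $\|X\|\le5/2$. Uniformly on $|z|=3$, $v^\top(G-M)v'\prec N^{-1/2}$ and $\Tr(G-M)\prec1$.
\item For fixed $K$, $(N^{2/3}(\lambda_i(X)-\tau))_{i\le K}$ has the same limit law $(\mathfrak a_i)_{i\le K}$ as for the GOE.
\end{enumerate}
\end{theo}

The flatness and fullness assumptions of \cite{AEKS} follow from the bounds on the variances. By Lemma~\ref{lem:dyson}, $M$ is bounded near $\tau$, and $\tau$ is a regular edge with slope parameter $1+o(1)$. We recall that each $\mathfrak a_i$ has a continuous law and that $\mathfrak a_i\to-\infty$.

\subsection{A Spike on a Slightly Deformed GOE}
Let $W$ be a GOE matrix indexed by $0,\dots,n$, with $\E W_{ij}^2=(1+\delta_{ij})/n$. Let $D$ be deterministic and symmetric, with eigenvalues $d_0,\dots,d_n$. Assume that $d_0$ is bounded and $|d_i|\le n^{-c}$ for $i\ge1$. Lemma~\ref{lem:dyson} with $T=0$ applies to
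\[
\zeta_D(\omega)=\omega+\frac1n\sum_{i=1}^n\frac1{\omega-d_i}.
\]
Denote its critical point and critical value by $\omega_D$ and $\tau_D$.

\begin{prop}\label{prop:gauss}\leavevmode
\begin{enumerate}[(a)]
\item If $n^{1/3}(\omega_D-d_0)\to w\in(-\infty,+\infty]$, then $n^{2/3}(\lambda_1(W+D)-\tau_D)\Rightarrow\TW_w$.
\item If $n^{1/3}(\omega_D-d_0)\to-\infty$, then $(\lambda_1(W+D)-\zeta_D(d_0))/\sqrt{2\zeta_D'(d_0)/n}\Rightarrow\mathcal N$.
\end{enumerate}
\end{prop}

By orthogonal invariance we take $D$ diagonal. Let $X=W'+D'$ be the minor indexed by $1,\dots,n$, with eigenvalues $\mu_1\ge\dots\ge\mu_n$. Theorem~\ref{thm:input} applies to $X$, whose edge is $\tau_D+O(1/n)$. By the Schur complement formula, $\lambda_1(W+D)<E$ if and only if
\begin{equation}\label{eq:schur}
\mu_1<E\qquad\text{and}\qquad\Xi(E):=E-d_0-W_{00}-\frac1n\sum_{i=1}^n\frac{\xi_i^2}{E-\mu_i}>0 .
\end{equation}
Here the $\xi_i$ are standard Gaussian, and $X$, $W_{00}$, $\xi_1,\dots,\xi_n$ are independent.

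Write $\langle\cdot\rangle$ also for the normalized trace. Put $G=(X-z)^{-1}$ and $\mathsf g_n=\langle G\rangle$, and let $\mathsf g(z)=\omega(z)-z$ be its deterministic counterpart for $T=0$. We need a bound on $\mathsf g_n-\mathsf g$ without a factor $n^\eps$. It comes from a loop equation, in the spirit of \cite{BMP}.

\begin{lem}\label{lem:loop}
Let $z=E+\ii\eta$ with $\tau_D\le E\le C$ and $n^{-2/3}\le\eta\le n^{-1/4}$. For $K\ge1$,
\[
\P\Big(|\mathsf g_n(z)-\mathsf g(z)|>\frac K{n\eta}\Big)\le\frac C{K^2}+\frac{C|z-\tau_D|}{n^2\eta^4}+o(1).
\]
\end{lem}

\begin{proof}
Put $\omega_n=z+\mathsf g_n$, $R=(D'-\omega_n)^{-1}$ and $Q=\zeta_D(\omega_n)-z$. From $G=R-R(W'+\mathsf g_n)G$ we get
\[
Q=\mathsf g_n-\langle R\rangle=-\langle R(W'+\mathsf g_n)G\rangle .
\]
Let $\nabla_{ij}$ be the derivative in the direction $e_ie_j^\top+e_je_i^\top$. Gaussian integration by parts reads $\E[W_{ij}\phi]=n^{-1}\E\nabla_{ij}\phi$. We have
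\[
\nabla_{ij}G_{ji}=-G_{ij}^2-G_{ii}G_{jj},\qquad\nabla_{ij}\mathsf g_n=-\tfrac2n(G^2)_{ij},
\]
as well as $\nabla_{ij}R=R^2\nabla_{ij}\mathsf g_n$ and $\nabla_{ij}Q=\zeta_D'(\omega_n)\nabla_{ij}\mathsf g_n$. In $\E[Q\bar Q]$ the term $G_{ii}G_{jj}$ cancels $\mathsf g_n\langle RG\rangle$. What remains is
\[
\E|Q|^2=\E\Big[\frac{\bar Q}n\langle RG^2\rangle+\frac{2\bar Q}{n^2}\langle R^2G^3\rangle+\frac2{n^2}\overline{\zeta_D'(\omega_n)}\,\langle RG\bar G^2\rangle\Big].
\]
By Theorem~\ref{thm:input}(a), w.o.p.\ $\omega_n$ is bounded and $\Re\omega_n\ge3/4$. Off this event, all terms are bounded by a power of $n$. On it, put $q=|\omega_n-\omega_D|$. Then $\|R\|\le2$ and $\Im\mathsf g_n\le q$, and \eqref{eq:quad} gives $|\zeta_D'(\omega_n)|\le Cq$ and $q^2\le C(|Q|+|z-\tau_D|)$. We also have $\langle|G|^2\rangle=\Im\mathsf g_n/\eta$ and $\langle|G|^3\rangle\le\Im\mathsf g_n/\eta^2$. By Young's inequality,
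\[
\E|Q|^2\le\frac{C\,\E q^2}{(n\eta)^2}+O(n^{-10})\le\frac{C(\E|Q|+|z-\tau_D|)}{(n\eta)^2}.
\]
Since $(n\eta)^{-2}\le\eta\le|z-\tau_D|$, it follows that $\E|Q|^2\le C|z-\tau_D|/(n\eta)^2$.

If $|Q|<\eta/2$, Lemma~\ref{lem:dyson}(b) gives $\omega_n=\omega(z+Q)$. Then Lemma~\ref{lem:dyson}(d) gives $|\mathsf g_n-\mathsf g|\le C|Q|\,|z-\tau_D|^{-1/2}$. Two applications of Chebyshev's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
(a) Fix $y$. Put $E=\tau_D+yn^{-2/3}$ and $a_i=n^{2/3}(\mu_i-\tau_D)$. For fixed $L\ge1$, apply Lemma~\ref{lem:loop} at $z=\tau_D+\ii Ln^{-2/3}$ with $K=\sqrt L$. By Lemma~\ref{lem:dyson}(d), with probability at least $1-C/L-o(1)$,
\begin{equation}\label{eq:weyl}
\sum_i\frac1{a_i-\ii L}=n^{1/3}(\omega_D-\tau_D)+\sqrt{\ii L}+O(L^{-1/2}).
\end{equation}
Inserting the real part into \eqref{eq:schur} gives
\begin{equation}\label{eq:Xi}
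n^{1/3}\Xi(E)=n^{1/3}(\omega_D-d_0)+\sqrt{L/2}-\sum_i\Big[\frac{\xi_i^2}{y-a_i}+\frac{a_i}{a_i^2+L^2}\Big]+O(L^{-1/2})+o_\P(1).
\end{equation}

We next truncate the sum. The imaginary part of \eqref{eq:weyl}, at a height $L'\ge L+2|y|$, gives $\sum_i(a_i^2+L'^2)^{-1}\le CL'^{-1/2}$ with probability at least $1-C/L'-o(1)$. For large $K$, Theorem~\ref{thm:input}(c) gives $a_{K+1}\le-L'$ with probability close to one. On these two events, $\sum_{i>K}a_i^{-2}\le CL'^{-1/2}$. Given $X$, the terms $i>K$ in \eqref{eq:Xi} are independent, and their means and variances are at most $C_{L,y}\,a_i^{-2}$ in modulus. So their sum is small in probability once $L'$, and then $K$, are large.

Consequently, for each $\eps>0$ there are $L$ and $K$, independent of $D$, with the following property. For large $n$, outside an event of probability $\eps$, the quantity $n^{1/3}\Xi(E)-n^{1/3}(\omega_D-d_0)$ is within $\eps$ of
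\[
\Xi_{L,K}=\sqrt{L/2}-\sum_{i\le K}\Big[\frac{\xi_i^2}{y-a_i}+\frac{a_i}{a_i^2+L^2}\Big].
\]
By Theorem~\ref{thm:input}(c), the pair $(a_1,\Xi_{L,K})$ has a limit law that does not depend on $D$.

If $w=\infty$, the probability of \eqref{eq:schur} therefore tends to $\P(\mathfrak a_1<y)=\mathsf F_\infty(y)$. If $w$ is finite, compare with the matrices having $d_1=\dots=d_n=0$ and $d_0=1-(w\pm3\eps)n^{-1/3}$. Theorem~\ref{thm:lin}(b) applies to these. It follows that every limit point of $\P(\lambda_1(W+D)<E)$ lies between $\mathsf F_{w-3\eps}(y)-2\eps$ and $\mathsf F_{w+3\eps}(y)+2\eps$. Let $\eps\to0$.

(b) Put $\alpha=d_0-\omega_D$, so that $n\alpha^3\to\infty$ and $\zeta':=\zeta_D'(d_0)\asymp\alpha$. Let $E=\zeta_D(d_0)+y\sqrt{2\zeta'/n}$. Then
\[
E-\tau_D\asymp\alpha^2,\qquad 1+\mathsf g'(E)=\frac{1+o(1)}{\zeta'},\qquad \mathsf g'(E)\asymp\frac1\alpha .
\]
By Theorem~\ref{thm:input}(c), $E-\mu_1\ge c\alpha^2$ with probability tending to one.

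Take $\eta=\sqrt{\alpha/n}\,(n\alpha^3)^{1/8}$. Lemma~\ref{lem:loop} gives $(\mathsf g_n-\mathsf g)(E+\ii\eta)=O_\P(1/(n\eta))$. If $h$ is the Stieltjes transform of a measure at distance at least $c\alpha^2$ from $E$, then
\[
\Im h(E+\ii\eta)=\eta h'(E)\big(1+O(\eta^2\alpha^{-4})\big),\qquad\Re h(E+\ii\eta)=h(E)+O\big(\eta^2\alpha^{-2}h'(E)\big).
\]
Apply this to $\mathsf g_n$ and $\mathsf g$. Our choice of $\eta$ yields
\[
\mathsf g_n'(E)=(1+o_\P(1))\,\mathsf g'(E),\qquad\mathsf g_n(E)=\mathsf g(E)+o_\P\big((n\alpha)^{-1/2}\big).
\]
Since $E+\mathsf g(E)-d_0=\omega(E)-d_0=(y+o(1))\sqrt{2/(n\zeta')}$, we obtain
\[
\Xi(E)=(y+o_\P(1))\sqrt{\frac2{n\zeta'}}-W_{00}-\frac1n\sum_i\frac{\xi_i^2-1}{E-\mu_i}.
\]
Given $X$, the last two terms form a sum of independent centered variables, with total variance $\frac2n(1+\mathsf g_n'(E))=(1+o_\P(1))\frac2{n\zeta'}$. Each $\xi_i$ carries a fraction $O(1/(n\alpha^3))$ of this variance. The central limit theorem gives $\P(\Xi(E)>0)\to\P(\mathcal N<y)$.
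\end{proof}

\section{Comparison with the Gaussian Model}\label{sec:comp}
We now prove Theorem~\ref{thm:det}. After rescaling and decreasing $c$, we may assume that
\[
N\E H_{ij}^2=1+\delta+O(\delta^2),\qquad\delta=N^{-c},\qquad c\le1/10 .
\]
Put $(\alpha,\omega_1)=(N^{-1/3},\omega_*)$ in case (a) and $(\alpha,\omega_1)=(\Theta-1,\omega_0)$ in case (b). Define
\[
\ell=\sqrt{\alpha/N},\qquad\Psi=\frac1{N\ell}=\frac\ell\alpha,\qquad\beta=\frac{q_3}{\omega_1^2}.
\]
Thus $\ell$ is the scale of the fluctuations, $\ell\le\alpha^2$, and $cN^{-1/2}\le\Psi\le N^{-1/3}$.

Let $W$ be an $N\times N$ GOE matrix. Let $B$ be symmetric, with independent centered Gaussian entries of variance $\E H_{ij}^2-1/N$. Take $H,W,B$ independent. For $t\in[0,1]$, set $X_t=H_t+A_t$, where
\[
H_t=\sqrt t\,H+\sqrt{1-t}\,(W+B),\qquad A_t=A+(1-t^{3/2})\beta N^{-3/2}\one\one^\top .
\]
Then $X_1=H+A$. The variances of $H_t$ agree with those of $H$ off the diagonal. So the edge of $H_t$ is $\tau+O(1/N)$, and Theorem~\ref{thm:input} applies uniformly in $t$.

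Throughout, $E=\zeta(\omega_1)+O(\ell)$ is deterministic, $\eps>0$ is small, and $\eta=N^{-2\eps}\ell$. Constants in exponents do not depend on $\eps$.

\subsection{Bounding the Spiked Resolvent}
\begin{lem}\label{lem:res}
Let $z\in\{E+\ii\eta,E+2\ii\eta\}$ and $R=(X_t-z)^{-1}$. Let $g$ be the Dyson solution for $H_t$ at $z$.
\begin{enumerate}[(a)]
\item $R_{ij}=g_i\delta_{ij}+O_\prec(N^{C\eps}\Psi)$, where $\Im g_i=O(\Psi)$ and $g_i=-1/\omega_1+O(\delta)$.
\item For deterministic $K_{ij}\in\C$ with $|K_{ij}|\le1$, we have $\sum_{ij}K_{ij}R_{ij}\prec N^{1+C\eps}/\Psi$.
\item $\ell\Im\Tr(X_t-E-\ii\ell)^{-1}\prec1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the resolvent of $H_t$. Lemma~\ref{lem:dyson}(d) gives the claims on $g_i$. Theorem~\ref{thm:input}(a) then gives $v^\top(G-M)v'\prec N^{2\eps}\Psi$ at $z$, for deterministic unit vectors.

At the point $E+\ii N^\eps\ell$ we have $\Im g_i\asymp\Im\langle g\rangle\ge cN^{\eps/2}\Psi$. There the error in Theorem~\ref{thm:input}(a) is at most $CN^{-\eps/2}\Im\langle g\rangle$. Hence, w.o.p., $\Im v^\top Gv\ge\Psi$ at that point for all real unit vectors $v\in\mathcal U$. The function $y\mapsto y^{-1}\Im v^\top G(E+\ii y)v$ is decreasing, so
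\begin{equation}\label{eq:lower}
\Im v^\top G(z)v\ge N^{-3\eps}\Psi .
\end{equation}
Write $A_t=U\mathsf CU^\top$, where $U$ has orthonormal columns in $\mathcal U$ and $\mathsf C$ is real diagonal and invertible. The Woodbury identity reads
\[
R=G-GU\,\Pi\,U^\top G,\qquad\Pi=(\mathsf C^{-1}+U^\top GU)^{-1}.
\]
By \eqref{eq:lower}, $\|\Pi\|\le N^{3\eps}/\Psi$ w.o.p., whatever $\mathsf C$ is. By \ref{D2}, the entries of $GU$ are $O_\prec(N^{2\eps}\Psi)$. This proves (a).

For (b), apply the isotropic bound to each row of $K$, which has norm at most $\sqrt N$. This gives $\sum K_{ij}G_{ij}\prec N+N^{3/2+2\eps}\Psi\le CN^{1+2\eps}/\Psi$. Next let $v,v'$ be columns of $U$, and split $G=M+(G-M)$ twice in $(Gv)^\top K(Gv')$. The terms containing a factor $M$ are $O_\prec(N)$, because $\|K\|\le N$. The remaining term is
\[
\sum_i\big((G-M)v\big)_i\,\big(K(G-M)v'\big)_i\prec N^{3/2+4\eps}\Psi^2\le N^{1+4\eps}.
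\]
Multiplying by $\|\Pi\|$ proves (b).

For (c), interlacing shows that replacing $X_t$ by $H_t$ changes the left side by $O(1)$. For $H_t$ it is $O_\prec(N\ell\Psi)=O_\prec(1)$.
\end{proof}

\subsection{The Interpolation}
\begin{prop}\label{prop:comp}
For small $\eps$ we have $\P(\lambda_1(X_1)\le E-N^{-\eps}\ell)\le\P(\lambda_1(X_0)<E)+o(1)$. The same holds with $X_0$ and $X_1$ exchanged.
\end{prop}

\begin{proof}
\emph{Step 1: a smooth observable.} Let $\chi(y)=\frac12+\frac1\pi(2\arctan y-\arctan\frac y2)$. This function is positive and increasing, with $\chi(0)=1/2$ and $\chi(-y)\le Cy^{-3}$ for $y>0$. Put
\[
\mathcal X=\Tr\chi\Big(\frac{X_t-E}\eta\Big)=N+\frac1\pi\Im\Tr\big[2\log(X_t-E-\ii\eta)-\log(X_t-E-2\ii\eta)\big].
\]
If $\lambda_1(X_t)\ge E$, then $\mathcal X\ge1/2$. If $\lambda_1(X_t)\le E-N^{-\eps}\ell$, then Lemma~\ref{lem:res}(c) gives
\[
\mathcal X\le CN^{-3\eps}\sum_i\frac{\ell^2}{(\lambda_i-E)^2+\ell^2}\prec N^{-3\eps}.
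\]
Take a smooth $\Phi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$, and put $\phi=\Phi(\mathcal X)$. It suffices to prove that $\frac{\dd}{\dd t}\E\phi=o(1)$ uniformly in $t\in(0,1)$.

\emph{Step 2: derivatives.} Let $\partial$ be the derivative in the entry $(i,j)$ of a symmetric matrix. For $i<j$ and $\mathcal L=\Tr\log(X_t-z)$,
\[
\partial\mathcal L=2R_{ij},\qquad\partial^3\mathcal L=12R_{ii}R_{jj}R_{ij}+4R_{ij}^3 .
\]
For all $i\le j$, every derivative of $\mathcal L$ is a real polynomial in $R_{ii},R_{jj},R_{ij}$. By Lemma~\ref{lem:res}(a), these entries are bounded w.o.p.\ and their imaginary parts are $O_\prec(N^{C\eps}\Psi)$. Hence
\begin{equation}\label{eq:der}
\partial^p\phi\prec N^{C\eps}\Psi\quad(1\le p\le4),\qquad\partial^3\phi=\Phi'(\mathcal X)\,\partial^3\mathcal X+O_\prec(N^{C\eps}\Psi^2).
\end{equation}
Changing the entry $(i,j)$ by at most $N^{-1/2+\eps}$ changes these three resolvent entries by $O(N^\eps\Psi)$, by the resolvent identity. So \eqref{eq:der} holds uniformly over such changes. The deterministic bound $\|R\|\le1/\eta$ lets us take expectations in these estimates.

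\emph{Step 3: cumulant expansion.} We have
\[
\frac{\dd}{\dd t}\E\phi=\sum_{i\le j}\E\Big[\Big(\frac{H_{ij}}{2\sqrt t}-\frac{(W+B)_{ij}}{2\sqrt{1-t}}-\frac32\sqrt t\,\beta N^{-3/2}\Big)\partial\phi\Big].
\]
For a centered variable $h$ and a $C^3$ function $\varphi$, Taylor's formula gives
\[
\E[h\varphi(h)]=\E h^2\,\E\varphi'(h)+\tfrac12\E h^3\,\E\varphi''(h)+O\Big(\E\big[(h^4+\E h^4)\sup_{|y|\le|h|}|\varphi'''(y)|\big]\Big).
\]
Apply this to $H_{ij}$, and integrate by parts in the Gaussian entries. The second-order terms cancel for $i<j$. By \eqref{eq:der}, the diagonal terms and the remainders contribute $O(N^{C\eps}\Psi)$ in total. We are left with
\[
\sqrt t\sum_{i<j}\E\Big[\tfrac14(\E H_{ij}^3)\,\partial^3\phi-\tfrac32\beta N^{-3/2}\partial\phi\Big].
\]
Use \eqref{eq:der}, together with $\partial^3\mathcal L=12g_ig_jR_{ij}+O_\prec(N^{C\eps}\Psi^2)$. Up to an error $O(N^{1/2+C\eps}\Psi^2)$, the last sum is a linear combination, over the two values of $z$, of the terms
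\[
N^{-3/2}\,\E\Big[\Phi'(\mathcal X)\Im\sum_{i<j}\big(N^{3/2}(\E H_{ij}^3)\,g_ig_j-\beta\big)R_{ij}\Big].
\]
The coefficient of $R_{ij}$ is deterministic, and it is $O(\delta)$ by the choice of $\beta$. By Lemma~\ref{lem:res}(b), each such term is $O(\delta N^{-1/2+C\eps}/\Psi)=O(\delta N^{C\eps})$. Altogether the derivative is $O(N^{C\eps}(\delta+N^{-1/6}))$, which tends to zero for small $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}
The limit laws are continuous, so by Proposition~\ref{prop:comp} it suffices to treat $X_0=W+D$ with $D=B+A_0$. We condition on $B$ and apply Proposition~\ref{prop:gauss} with $n=N-1$. The different normalization of $W$ moves the eigenvalues by $O_\prec(1/N)$, which is $o(\ell)$.

The matrix $B/\sqrt\delta$ satisfies the assumptions of Theorem~\ref{thm:input}, and the Dyson solution for $B$ is the function $b$ associated with $H$. The difference $G-M$ for $B/\sqrt\delta$ is w.o.p.\ analytic on $|z|\ge3$ and $O(z^{-2})$ at infinity. By the maximum principle, the bounds of Theorem~\ref{thm:input}(b) extend to $|z|\ge3$ with an extra factor $9|z|^{-2}$. Scaling back, we get, uniformly on $|\omega|\ge2/3$,
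\begin{equation}\label{eq:B}
v^\top\big((B-\omega)^{-1}-\diag b(\omega)\big)v'\prec\sqrt{\delta/N},\qquad\langle(B-\omega)^{-1}\rangle-\langle b(\omega)\rangle\prec1/N .
\end{equation}
W.o.p.\ the top eigenvalue of $D$ is $d_0=\theta_N+O(\sqrt\delta)$ and the others are $O(\sqrt\delta)$. Since $A_0$ has bounded rank, interlacing and \eqref{eq:B} give $\zeta_D=\zeta+O_\prec(1/N)$ on $|\omega|\ge2/3$. Hence $\tau_D-\tau\prec1/N$ and $\omega_D-\omega_*\prec1/N$. If $\theta<1$, Proposition~\ref{prop:gauss}(a) with $w=\infty$ concludes the proof.

Suppose that $\theta\ge1$. Write $A_0=U\mathsf CU^\top$, with $U$ an orthonormal basis of $\mathcal U$. Since $d_0=\lambda_1(B+A_0)>\|B\|$, the top eigenvalue of $\mathsf C\,U^\top(d_0-B)^{-1}U$ equals $1$. By \eqref{eq:B},
\[
\lambda_1\big(|b(d_0)|^{1/2}A_0|b(d_0)|^{1/2}\big)=1+O_\prec(\sqrt{\delta/N}).
\]
We have $\|A_0-A\|=O(N^{-1/2})$, and the top eigenvector of this matrix is $\pm u+o(1)$. First-order perturbation shows that the left side equals $\Lambda(d_0)+\omega_0^{-1}\beta N^{-3/2}\langle u,\one\rangle^2+o(N^{-1/2})$. As $\Lambda'(\omega_0)=-(1+o(1))/\omega_0$, we obtain w.o.p.
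\[
d_0=\omega_0+\beta N^{-3/2}\langle u,\one\rangle^2+o(N^{-1/2}).
\]
In case (a), \eqref{eq:omega0} now gives $N^{1/3}(\omega_D-d_0)\to w$, and Proposition~\ref{prop:gauss}(a) applies. In case (b), it gives $N^{1/3}(\omega_D-d_0)\to-\infty$ and $\zeta_D'(d_0)=(1+o(1))(1-\Theta^{-2})$. Moreover,
\[
\zeta_D(d_0)=z_0+\zeta'(\omega_0)\,\beta N^{-3/2}\langle u,\one\rangle^2+o(\ell).
\]
If $\theta>1$, then $\zeta'(\omega_0)\beta\to q_3(\theta^2-1)\theta^{-4}$. If $\theta=1$, the middle term is $O(\alpha N^{-1/2})=o(\ell)$. Proposition~\ref{prop:gauss}(b) completes the proof. \qed

\section{Analysis for a Random Signal}\label{sec:signal}
We now prove Theorem~\ref{thm:fluct}.

\subsection{Conditioning on the Signal}
Put $H=Y-\E[Y|x]$. Almost surely, $\max_{i\le N}|x_i|\le L_N$ for large $N$. By \ref{H3}, $H$ then satisfies \ref{D1} with $\delta=N^{-1/(3k)}$.

Replace $F$ by its Taylor polynomial of degree $3k-1$. This changes $\E[Y|x]$, and the kernel defining $\Theta_N(z)$, by $O_\prec(\sqrt Ns^{3k})=O_\prec(1/N)$ in norm, which is negligible on all our scales. The mean becomes
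\[
A_{ij}=\frac1N\sum_{l=k}^{3k-1}\mathsf C_l\,x_i^lx_j^l,\qquad\mathsf C_l=\frac{\sqrt N\,s^l\vartheta_l}{l!}.
\]
Here $\mathsf C_k\to\theta/m_{2k}$ and $\mathsf C_l=O(s)$ for $l>k$.

Let $\mathcal U$ be spanned by $\one$ and the vectors $(x_i^l)_i$, $k\le l<3k$. Among the corresponding monomials, choose a basis of their span in $L^2(\pi_X)$. Its empirical Gram matrix converges almost surely to an invertible matrix. So every unit vector of $\mathcal U$ has the form $(N^{-1/2}p(x_i))_i$, for a polynomial $p$ with bounded coefficients. Thus \ref{D2} holds, with $u$ proportional to $(x_i^k)_i$ and $\langle u,\one\rangle^2/N\to m_k^2/m_{2k}$.

The Dyson equation of $H$ is \eqref{eq:pop} with $\nu$ replaced by the empirical law $\hat\nu$ of the signal. We mark the corresponding quantities with a hat, and write $\hat m_l$ for the empirical moments.

\subsection{Linearizing the Dyson Equation}
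Let $\bar V=\iint V(sxy)\,\nu(\dd x)\nu(\dd y)=1+O(s)$. Dividing $Y$ by $\bar V^{1/2}$ does not affect the conclusions. We therefore apply Lemma~\ref{lem:dyson}, for both $\nu$ and $\hat\nu$, with $T(x,y)=V(sxy)/\bar V-1$.

\begin{lem}\label{lem:lin}
Uniformly for $2/3\le|\omega|\le C$ in the first line, and for real $\omega\in[3/4,C]$ in the second,
\begin{align}
\hat\zeta(\omega)-\zeta(\omega)&=2\omega^{-3}v_rm_rs^r(\hat m_r-m_r)+O_\prec(s^{r+1}N^{-1/2}+N^{-1}),\label{eq:lin1}\\
\hat\Lambda(\omega)-\Lambda(\omega)&=\omega^{-1}\mathsf C_k(\hat m_{2k}-m_{2k})+O_\prec(sN^{-1/2}).\label{eq:lin2}
\end{align}
\end{lem}

\begin{proof}
Put $\Delta=\hat\nu-\nu$. The signal coincides w.o.p.\ with a sample from $\nu$. Hoeffding's inequality gives $\int\varphi\,\dd\Delta\prec N^{-1/2}\|\varphi\|_\infty$ for deterministic $\varphi$, where the supremum is over the support of $\nu$. Uniformity in $\omega$ follows from a grid argument. The moments of $\nu$ and $\pi_X$ differ by $O(N^{-p})$ for every $p$.

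Replace $V$ in $T$ by its Taylor polynomial of degree $3k-1$, at a cost $O_\prec(N^{-3/2})$. Then $T(x,y)$ is a polynomial in $xy$ with coefficients $O(s)$. By the definitions of $\bar V$ and $r$, on the support of $\nu$,
\begin{align*}
\rho(x):=\int T(x,y)\,\nu(\dd y)&=\bar V^{-1}\sum_{l=1}^{3k-1}v_ls^lm_l(x^l-m_l)+O_\prec(N^{-3/2})\\
&=v_rm_rs^r(x^r-m_r)+O_\prec(s^{r+1}).
\end{align*}
From $b=-1/(\omega+Tb)$ and $Tb=-\rho/\omega+T(b+1/\omega)$ we first get $b+1/\omega\prec s^r$, and then
\begin{equation}\label{eq:b}
b=-\omega^{-1}-\omega^{-3}\rho+O_\prec(s^{r+1}).
\end{equation}

Let $e=\hat b-b$. Subtracting the two fixed-point equations gives
\[
e=b\,\hat b\,p,\qquad p(x)=\int T(x,y)\big[b(y)\Delta(\dd y)+e(y)\hat\nu(\dd y)\big].
\]
The function $p$ is a polynomial of degree less than $3k$, with coefficients $O_\prec(sN^{-1/2}+s\|e\|_\infty)$. Hence $\|e\|_\infty\prec sN^{-1/2}$, and the same bound holds for these coefficients. It follows that $e=b^2p+O_\prec(1/N)$. Since $\int b^2x^l\,\dd\Delta\prec N^{-1/2}$ for each $l$, we also have $\int b^2p\,\dd\Delta\prec1/N$.

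Introduce the deterministic function $h(y)=\int b(x)^2T(x,y)\,\nu(\dd x)$. By \eqref{eq:b}, $h=\omega^{-2}\rho+O_\prec(s^{r+1})$. Therefore
\begin{align*}
\int e\,\dd\hat\nu&=\int b^2p\,\dd\nu+O_\prec(N^{-1})=\int hb\,\dd\Delta+\int he\,\dd\hat\nu+O_\prec(N^{-1})\\
&=-\omega^{-3}\int\rho\,\dd\Delta+O_\prec(s^{r+1}N^{-1/2}+N^{-1}).
\end{align*}
By \eqref{eq:b}, $\int b\,\dd\Delta$ has the same expansion. Since $\hat\zeta-\zeta=-\int b\,\dd\Delta-\int e\,\dd\hat\nu$, this proves \eqref{eq:lin1}.

For \eqref{eq:lin2}, note that $\Lambda$ is the top eigenvalue of $\mathsf C\Gamma$, where $\mathsf C=\diag(\mathsf C_l)$ and $\Gamma_{ll'}=\int x^{l+l'}|b|\,\dd\nu$. This eigenvalue is simple, hence analytic in $(\mathsf C,\Gamma)$. It equals $\mathsf C_k\Gamma_{kk}$ when the other $\mathsf C_l$ vanish. Its gradient in $\Gamma$ is therefore $\mathsf C_ke_ke_k^\top+O(s)$. The bounds above give $\hat\Gamma_{ll'}-\Gamma_{ll'}=\omega^{-1}(\hat m_{l+l'}-m_{l+l'})+O_\prec(sN^{-1/2})$, and \eqref{eq:lin2} follows.
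\end{proof}

\subsection{Proof of Theorem~\ref{thm:fluct}}
By Lemma~\ref{lem:lin} and Cauchy's estimates, $\hat\omega_*-\omega_*\prec N^{-1/2}$ and $\hat\Theta-\Theta_N\prec N^{-1/2}$. By the Borel--Cantelli lemma, $N^{1/3}(1-\hat\Theta)-w_N\to0$ almost surely. So Theorem~\ref{thm:det} applies for almost every signal, in the same case and with the same $w$. Its limit law does not depend on the signal. The rescaled variable in Theorem~\ref{thm:det} is therefore asymptotically independent of any convergent statistic of $x$.

(a) Since $\zeta'(\omega_*)=0$, we have $\hat\tau-\tau_N=(\hat\zeta-\zeta)(\omega_*)+O_\prec(1/N)$. By \eqref{eq:lin1} and the central limit theorem,
\[
\lambda_1(Y)-\tau_N=N^{-2/3}\chi_N+s^rN^{-1/2}\chi_N'+O_\prec(N^{-1}),\qquad(\chi_N,\chi_N')\Rightarrow(\TW_w,\varsigma\mathcal N),
\]
with independent limits. The ratio of the second scale to the first is $\gamma_N^rN^{1/6-r/(2k)}$. It tends to $0$, $\gamma_0^r$ or $\infty$ according to whether $k<3r$, $k=3r$ or $k>3r$.

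(b) From \eqref{eq:lin2} and $\Lambda'(\omega_0)=-(1+o(1))/\omega_0$ we get
\[
\hat\omega_0-\omega_0=\theta\Big(\frac{\hat m_{2k}}{m_{2k}}-1\Big)+o_\P(N^{-1/2}).
\]
The conditional location of the outlier is $\hat z=\hat\zeta(\hat\omega_0)$, and
\[
\hat z-z_N=\zeta'(\omega_0)(\hat\omega_0-\omega_0)+(\hat\zeta-\zeta)(\omega_0)+O_\prec(N^{-1}).
\]
If $\theta>1$, the second term is $o_\P(N^{-1/2})$. The first term, multiplied by $\sqrt N$, converges to a centered Gaussian of variance $(\theta-\theta^{-1})^2(m_{4k}/m_{2k}^2-1)$.

If $\theta=1$, the first term is $O_\P((\Theta_N-1)N^{-1/2})=o_\P(\Sigma_NN^{-1/2})$. The second equals $s^rN^{-1/2}\chi_N'+O_\prec(N^{-1})$, with $\chi_N'\Rightarrow\varsigma\mathcal N$.

In both cases $(1-\hat\Theta^{-2})/(1-\Theta_N^{-2})\to1$. Adding the asymptotically independent Gaussian of Theorem~\ref{thm:det}(b) gives the stated mean and the variance $\Sigma_N^2$. \qed

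\end{document}
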